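\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\begin{document}

\title{Homoclinic orbits and the Decoration Conjecture\\ for the Smale horseshoe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Decoration Conjecture of de Carvalho and Hall asserts that the forcing relation on periodic orbits of the Smale horseshoe is organised by homoclinic orbits.
Each periodic orbit which is not of finite order has a rational \emph{height} and a \emph{decoration}, and each decoration labels a homoclinic orbit.
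We prove the conjectured classification and forcing relations for every decoration, at every height below the extreme value which that decoration allows.
These orbits are pseudo-Anosov, and their braid types are classified by the height and the homoclinic braid type.
The orbits with a given decoration are linearly ordered by forcing, and forcing between homoclinic orbits gives forcing between the corresponding families.
The proof is based on \emph{opening} a pseudo-Anosov map along a canonical saddle connection, which turns a periodic orbit into a homoclinic orbit while controlling the new periodic orbits which appear.
\end{abstract}

{\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}

A periodic orbit of a surface homeomorphism usually forces infinitely many others.
When orbits are specified by their braid types, this gives Boyland's forcing order \cite{Boyland}, the two-dimensional counterpart of the Sharkovskii order.
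Two given braid types can be compared using the Bestvina--Handel algorithm \cite{BH}, but such computations say little about the order as a whole.
The basic test case is the set of periodic orbits of the Smale horseshoe, where forcing constrains the order in which orbits can appear as a horseshoe is created.

De Carvalho and Hall \cite{dCH02} proposed a global description, now known as the \emph{Decoration Conjecture}.
They divided the code of a periodic orbit into a prefix, which depends only on a rational \emph{height} $q$, and a \emph{decoration} $w$.
The orbits $P^w_q$ with a given decoration exist for all heights less than a number $q_w$, the \emph{scope}, and tend to a homoclinic orbit $P^w_0$ as $q\to0$.
The conjecture says that these orbits are pseudo-Anosov and linearly ordered by forcing, and that equivalence and forcing between different families are governed by the homoclinic orbits.

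The homoclinic side of this picture is the subject of Collins' theory of trellises \cite{Collins04}, which he used to compute equivalence and forcing relations between horseshoe homoclinic orbits \cite{Collins05}; see also Handel \cite{Handel} and Mendoza \cite{Mendoza}.
The passage from homoclinic to periodic orbits has been available only for special decorations.
Hall \cite{Hall} treated the family now labelled $w=*$, and de Carvalho and Hall treated the \emph{star} decorations by finding their train tracks \cite{dCH04}.
The closest earlier result is in \cite{dCH10}.
It concerns \emph{lone} decorations, whose orbits share their braid types with no other horseshoe orbits, and shows that the pseudo-Anosov members of such a family are linearly ordered.

In this paper we prove the conjectured statements on pseudo-Anosov type, equivalence and forcing for all decorations and all heights $q<q_w$.
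We also show that, apart from orbits of height exactly $q$, the horseshoe periodic orbits forced by $P^w_q$ are those forced by $P^w_0$ whose height exceeds $q$.
Thus one homoclinic orbit describes the forcing for an entire family.
The results are stated as Theorem~\ref{thm:main} in Section~\ref{sec:orbits}.
We do not treat the single height $q=q_w$, where the classification needs amending (Example~\ref{ex:scope}), nor the clause of the conjecture about the shape of train tracks.

In Section~\ref{sec:wheels} we introduce \emph{wheels}, which are systems of rays joining consecutive points of a periodic orbit to infinity.
The rest of the orbit forms the \emph{hub} of the wheel, and a homoclinic orbit has a hub of the same kind.
In Section~\ref{sec:horseshoe} we show that $P^w_q$ and $P^w_0$ have the same hub, and estimate how the horseshoe moves rays around infinity.
In Section~\ref{sec:pa} we deduce that $P^w_q$ is pseudo-Anosov, and that its wheel is a canonical family of saddle connections.
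This gives the classification.

In Section~\ref{sec:opening} we open the pseudo-Anosov map along the wheel to obtain a map with a homoclinic orbit of type $P^w_0$.
No horseshoe braid type of height greater than $q$ is created, and an orbit of type $P^w_q$ survives with non-zero index.
The forcing relations follow from these two facts.

Several of our tools are borrowed.
Wheels are modelled on the outside dynamics of unimodal maps \cite{dCH04b}, and the twist used to compare them is the fractional Dehn twist coefficient \cite{HKM,Malyutin}.
We use the leaf trees of a pseudo-Anosov map as in \cite{Fathi}, and rectangles without singularities as in the theory of veering triangulations \cite{Gueritaud}.
The final index argument follows Asimov and Franks \cite{AF}.
Some isotopy results, one of them based on Handel's translation arcs \cite{Handel}, are proved in Appendix~\ref{sec:appendix}.

\section{Horseshoe Orbits}
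\label{sec:orbits}

In this section we fix our conventions, recall the combinatorics of horseshoe orbits, and state the main theorem.

\subsection{Braid types and forcing}

We work with orientation-preserving homeomorphisms of the plane, regarded as the sphere with a marked fixed point $\infty$.
A \emph{ray} is a properly embedded copy of $[0,\infty)$.

\begin{definition}[Braid type]
Orbits $X$ of $f$ and $X'$ of $f'$ have the same \emph{braid type} if there is a homeomorphism $h$ such that $h(X)=X'$ and $hfh^{-1}$ is isotopic to $f'$ relative to $X'$.
\end{definition}

\begin{definition}[Homoclinic orbit]
An orbit $H=\{h_j\}$ of $f$ is \emph{homoclinic} if $h_j\to\infty$ as $j\to\pm\infty$.
It is \emph{tame} if for some $i<k$ there are disjoint rays $W^U$ and $W^S$, starting at $h_i$ and $h_k$ and avoiding $h_j$ for $i<j<k$, such that $f^{-1}(W^U)\subset W^U$ and $f(W^S)\subset W^S$.
\end{definition}

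If $\infty$ is a saddle with positive eigenvalues, then every homoclinic orbit is tame.

\begin{definition}[Forcing]
A periodic or tame homoclinic orbit $X$ \emph{forces} an orbit $X'$ if every homeomorphism with a periodic or tame homoclinic orbit of the braid type of $X$ has an orbit of the braid type of $X'$.
\end{definition}

\subsection{Heights and decorations}

We take the horseshoe map on the unit square to be
\[
F(\xi,\eta)=(3\xi,\eta/3)\quad(\xi\leq1/3),\qquad
F(\xi,\eta)=(3-3\xi,1-\eta/3)\quad(\xi\geq2/3).
\]
These two thirds carry the symbols $0$ and $1$.
Their images are the \emph{lower} and \emph{upper strips}, which are separated by the \emph{gap} and joined by a bend to the right of the square.
The region below the square is mapped to the outside of this figure.
The region above the square is mapped into the gap and out through its left end.
The horizontal order on the invariant Cantor set $\Lambda$ is the unimodal order $\prec$ on forward itineraries.

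The fixed points in $\Lambda$ are $p=(0,0)$ and $x^*=(3/4,3/4)$.
The two trivial branches of $p$ join it to a sink and to the source at infinity.
We collapse this invariant arc to the point $\infty$, which changes no braid types of the other orbits.
Then $x^*$ is the only fixed point in the plane, and orbits homoclinic to $p$ are homoclinic in the above sense.

The \emph{code} $c_R$ of a periodic orbit $R$ is one period of the itinerary of its rightmost point.
For $q=m/n\in(0,1/2]$ in lowest terms, let $c_q=s_0\ldots s_n$, where $s_k=1$ if and only if $kq\in(-q,q)$ modulo $1$.
For example, $c_{1/3}=1001$ and $c_{2/5}=101101$.

\begin{definition}[Height, decoration and scope]
The \emph{height} of a periodic orbit $R$ of period greater than one is
\[ q(R)=\inf\{q: q=1/2\text{ or }(c_q0)^\infty\prec c_R^\infty\}. \]
A \emph{decoration} $w$ is a finite word in $0$ and $1$, or the symbol $*$.
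Put $v=0w0$, or $v=0$ if $w=*$.
The \emph{scope} $q_w$ is the height of the orbit with itinerary $(1v)^\infty$.
We write $P^w_q$ for the periodic orbit with itinerary $(c_qv)^\infty$, and $P^w_0$ for the homoclinic orbit with itinerary $0^\infty1v10^\infty$.
\end{definition}

We use the following known results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{\cite{Hall}} The sequences $(c_q0)^\infty$ decrease strictly as $q$ increases. Heights are positive rationals. If $R$ forces $R'$ then $q(R)\leq q(R')$, so height is an invariant of braid type.
\item \textup{\cite{dCH02}} If $0<q<q_w$, then $c_qv$ is the code of an orbit of height $q$.
\end{enumerate}
\end{theorem}

Every horseshoe periodic orbit which is not of finite order has a code $c_qv$ with $q\leq q_w$, except that the first and last symbols of $v$ may be changed to $1$.
These symbols do not affect the braid type of $P^w_0$, or of $P^w_q$ for $q<q_w$ \cite{dCH02,dCH03}, so nothing is lost by our choice.

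\subsection{The Decoration Conjecture}

Write $w\sim w'$ if $P^w_0$ and $P^{w'}_0$ have the same braid type, and $w\succcurlyeq w'$ if $P^w_0$ forces $P^{w'}_0$.
Note that considering only tame orbits in the definition of forcing makes the hypothesis $w\succcurlyeq w'$ weaker.

\begin{theorem}[Classification and forcing of decorated orbits]\label{thm:main}
Let $w$ and $w'$ be decorations, and let $q\in(0,q_w)$ and $q'\in(0,q_{w'})$ be rational.
\begin{enumerate}
\item $P^w_q$ has pseudo-Anosov braid type.
\item $P^w_q$ and $P^{w'}_{q'}$ have the same braid type if and only if $q=q'$ and $w\sim w'$.
\item $P^w_0$ forces $P^w_q$. If $w'=w$, then $P^w_q$ forces $P^w_{q'}$ if and only if $q\leq q'$.
\item If $q<q'$ and $w\succcurlyeq w'$, then $P^w_q$ forces $P^{w'}_{q'}$.
\item Let $R$ be any horseshoe orbit of period greater than one with $q(R)\neq q$. Then $P^w_q$ forces $R$ if and only if $q<q(R)$ and $P^w_0$ forces $R$.
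\end{enumerate}
\end{theorem}

For heights below the scope, parts 1--4 give statements (a), (b), (d) and (e) of the conjecture as listed in \cite{dCH10}, with the homoclinic relations specified in \cite{Collins05}.
The next example, which is not used later, explains the restriction on the heights in part~2.

\begin{example}\label{ex:scope}
The orbits with codes $10011100100$ and $10011100101$ have the same braid type, since their codes differ only in the last symbol.
The horseshoe is reversible, so their time-reversals also have the same braid type.
The first orbit is its own reversal, and the reversal of the second has code $10011010011$.
Hence the decorations $10010$ and $01001$ give the same braid type at height $1/3$, which is their scope.
According to the computations of Collins reported in \cite{dCH10}, both decorations are lone, so they give different braid types at smaller heights.
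\end{example}

\section{Rays, Wheels and Hubs}
\label{sec:wheels}

In this section we describe the action of a homeomorphism on rays, and define the structure which a periodic orbit can share with a homoclinic orbit.

\subsection{Rays and twist}

\begin{definition}[Framing]
A \emph{framing} of a ray or of a homeomorphism is a lift of its germ at $\infty$ to the universal cover of a punctured neighbourhood of $\infty$.
The anticlockwise deck transformation is denoted $T$, and the anticlockwise direction is called \emph{forward}.
\end{definition}

Let $Q$ be a finite set of at least two points, and give $\R^2\setminus Q$ a complete hyperbolic metric of finite area.
Fix a lift $o$ of the cusp $\infty$ in the boundary circle of the universal cover.
The rest of this circle is a line $\cL$, which we order so that $Tx>x$.
A framed ray which starts at a point of $Q$ and avoids the others has a preferred lift ending at $o$.
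We identify its isotopy class with the other endpoint of this lift, a point of $\cL$.
Two such rays with disjoint interiors are either isotopic or ordered in the same way as their ends.
A framed homeomorphism preserving $Q$ acts on $\cL$ as an increasing homeomorphism commuting with $T$.

\begin{definition}[Twist]
The \emph{twist} $c(f;Q)$ is the translation number of $f$ on $\cL$, normalised so that $T$ has translation number $1$.
\end{definition}

If $f^tx\leq T^ix$ for some $x\in\cL$ and $t>0$, then $c(f;Q)\leq i/t$, and likewise with the inequalities reversed.
The twist of a periodic orbit, taken modulo $1$, is an invariant of its braid type.

The canonical reducing curves of $f$ relative to $Q$ divide the plane into components, and we call the unbounded one the \emph{outer component}.
We need the following standard parts of Nielsen--Thurston theory \cite{HT,JG,Boyland}.

\begin{theorem}\label{thm:nt}\leavevmode
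\begin{enumerate}
\item Up to isotopy, $f$ acts on the outer component either as a rotation through $c(f;Q)$ turns, or as a pseudo-Anosov map whose prongs at $\infty$ have rotation number $c(f;Q)$.
\item In the pseudo-Anosov case, suppose that $T^{-m}f^n$, with $n>0$, has a fixed point in $\cL$. Then its fixed points are the ends of the lifted prongs at $o$. They are alternately attracting (unstable prongs) and repelling (stable prongs). Two lifted prongs whose endpoints are linked must cross, so one is stable and the other unstable.
\item If the pseudo-Anosov map has a fixed point in the interior of the outer component and not in $Q$, then $f$ has a fixed point in $\R^2\setminus Q$. A pseudo-Anosov periodic orbit forces every periodic orbit in $\R^2$ of its pseudo-Anosov representative.
\end{enumerate}
\end{theorem}

\subsection{Wheels and hubs}

\begin{definition}[Wheel]
Let $q=m/n\in(0,1/2)$, and let $P=\{z_j\}$ be an orbit of period $N\geq n+2$ of a framed homeomorphism $f$.
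A \emph{$q$-wheel} consists of disjoint framed rays $e_0,\ldots,e_n$, the \emph{spokes}, such that
\begin{enumerate}
\item $e_k$ starts at $z_k$ and avoids the rest of $P$,
\item $f(e_k)$ is isotopic to $e_{k+1}$ relative to $P$, as a framed ray, for $k<n$, and
\item the ends of the $T^ie_k$ are ordered in the same way as the numbers $i+k\tilde q$, for $\tilde q$ slightly less than $q$.
\end{enumerate}
\end{definition}

Thus the spokes go $m$ times round infinity, and the last stops just short of the first.

\begin{definition}[Hub]
A \emph{hub} of \emph{length} $L$ consists of distinct points $y_0,\ldots,y_L$, disjoint rays $a^U$ from $y_0$ and $a^S$ from $y_L$ which avoid the other $y_i$, and an isotopy class of framed homeomorphisms taking $y_i$ to $y_{i+1}$ for $i<L$.
Two hubs are \emph{isomorphic} if a homeomorphism carries one set of data to the other.

The hub of a wheel has $y_i=z_{n+i}$, $L=N-n$, $a^U=e_n$ and $a^S=e_0$.
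The hub of a tame homoclinic orbit consists of the rays $W^U$ and $W^S$ and the part of the orbit between their initial points, with $f$ framed so as to fix the lifted ends of these rays.
\end{definition}

The following two results are proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:hub}\leavevmode
\begin{enumerate}
\item Periodic orbits which have $q$-wheels with isomorphic hubs have the same braid type.
\item Tame homoclinic orbits with isomorphic hubs have the same braid type. Moreover, after a conjugacy, the maps are joined by an isotopy throughout which the orbit is fixed and is tame with the same rays $W^U$ and $W^S$.
\item Suppose a $1/n$-wheel, with $n\geq4$, and a tame homoclinic orbit have isomorphic hubs. This remains true on passing to the $1/(n-1)$-wheel $e_1,\ldots,e_n$ and replacing $W^S$ by $f(W^S)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:ends}
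If two tame homoclinic orbits have the same braid type and their hubs have the same length, then their hubs are isomorphic.
\end{lemma}

\section{Wheels in the Horseshoe}
\label{sec:horseshoe}

From now on we fix $w$ and $q=m/n\in(0,q_w)$, so $n\geq3$.
Let $P=P^w_q$, let $z_0$ be its rightmost point and let $z_k=F^k(z_0)$.
The period of $P$ is $N=n+L$, where $L=|v|+1$.
In this section we construct a $q$-wheel for $P$, and find rays which move faster than its spokes.

\subsection{The horizontal order}

Put $\tau=1/(2n)$.
For an odd multiple $\theta\in(0,1)$ of $\tau$, let $u(\theta)$ be the periodic point whose $j$th symbol is $1$ if and only if $\theta+jq\in(-q,q)$ modulo $1$.
We call $\theta$ its \emph{angle}, and write $u=u(\tau)$.
We give $z_k$ the angle $\theta_k=kq-\lfloor kq\rfloor$ for $0\leq k<n$, and give $z_n$ the angle $\theta_n=1$.
Angles less than $q$ are \emph{upper} angles, and the others are \emph{lower} angles.

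\begin{lemma}\label{lem:order}
The points $u(\theta)$ and $z_0,\ldots,z_{n-1}$ lie to the right of $x^*$ if their angle is upper, and to the left otherwise.
The point $z_n$ lies to the right of $x^*$.
Among all these points, horizontal position decreases with angle for upper angles, and increases for lower angles.
\end{lemma}

\begin{proof}
A point with angle in $[q,1-q]$ has symbol $0$, lies to the left of $x^*$, and its image has a lower angle.
A point with angle in $[0,q)$ or $(1-q,1)$ has symbol $1$, so $F$ reverses horizontal order there and moves the point to the other side of $x^*$; the angle also changes between upper and lower.
The first statement follows by working backwards from the next symbol $0$, noting that $z_{n-1}$ has symbol $0$.
The itinerary of $z_n$ begins $10$, which gives the second.

For the third it suffices to compare points with adjacent angles.
The pair $z_k$, $u(\theta_k+\tau)$ is correctly ordered for $k=n-1$, where the symbols are $0$ and $1$.
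The pair $u(\theta_k-\tau)$, $z_k$ is correctly ordered for $k=n$, where $x^*$ lies between them.
For $0\leq k<n-1$ in the first case, and $2\leq k<n$ in the second, both angles lie in the same one of the three intervals above, and the result follows by backward induction.
\end{proof}

The hypothesis $q<q_w$ is used through the following lemma.

\begin{lemma}\label{lem:scope}
The only point of $P$ to the right of $u$ is $z_0$.
A periodic orbit of height greater than $q$ lies entirely to the left of $u$.
\end{lemma}

\begin{proof}
We identify points with their forward itineraries.
As $q'$ decreases to $q$, the words $c_{q'}$ converge to $u$.
The second statement follows from this and the definition of height.

Lemma~\ref{lem:order} deals with $z_0,\ldots,z_{n-1}$.
Any other point of $P$ has the form $az_0$, where $a$ is a non-empty final subword of $1v$, and so ends with $0$.
For $q<q'<q_w$ the word $c_{q'}v$ is a code, so $a(c_{q'}v)^\infty\prec(c_{q'}v)^\infty$, and in the limit $au\preceq u$.
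Suppose that $u\preceq az_0$.
Then $u=au'$, where $u\preceq u'\preceq z_0$.
But $u$ is the greatest of its shifts, so $u'=u$.
This is impossible, since the symbol preceding $u$ on its orbit is $1$.
\end{proof}

The leftmost point of $P$ is $z_1$, so no point of $P$ in the lower strip is to the left of $z_2$.
Similarly, if $q(R)>q$, then $R$ lies to the right of $F(u)$, and its points in the lower strip lie to the right of $F^2(u)$.

\subsection{Existence of wheels}

We frame $F$ so that vertical rays going down from points with symbol $0$ are mapped to downward rays without winding.
A downward ray from a point with symbol $1$ is then carried half a turn forward, to an upward ray.

\begin{theorem}[Existence of wheels]\label{thm:wheel}
For $0\leq k\leq n$, let $e_k$ be the vertical ray from $z_k$ which goes up if $\theta_k$ is upper and down otherwise.
These rays form a $q$-wheel, whose hub is isomorphic to a hub of $P^w_0$.
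\end{theorem}

\begin{proof}
If $e_k$ goes down and $k<n$, then $F(e_k)$ is isotopic to $e_{k+1}$ by the above remarks.
If $e_k$ goes up, its image descends from $z_{k+1}$ to the gap and leaves to the left.
Since $q\leq\theta_{k+1}<2q$, the point $z_{k+1}$ is to the left of $z_2$.
Hence this ray can be swung forward across the lower strip to $e_{k+1}$ without meeting $P$ or $x^*$.
By Lemma~\ref{lem:order} the ends are ordered by their angles, so we have a $q$-wheel.

The point $y_0=z_n$ lies in the vertical strip of the square with itinerary $1v1$, on which $F^i$ is affine for $i\leq L$.
We move $y_0$ in this strip, keeping $y_i=F^i(y_0)$, and keeping the rays vertical.
First move $y_0$ down to the bottom edge.
This changes no horizontal coordinate, and leaves $y_0$ strictly below the other $y_i$.
Then move it horizontally until $y_L$ reaches the right edge.
Since $y_L$ moves faster than the other $y_i$, it stays strictly to their right.
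In particular the $y_i$ remain distinct, since a coincidence would persist under iteration until it involved $y_L$.
The two rays meet no other $y_i$, so the hub is unchanged up to isomorphism.

Now $y_0$ has itinerary $0^\infty\cdot1v10^\infty$.
Its ray is isotopic to the segment $W^U$ of the bottom edge from $y_0$ to $p$.
The ray from $y_L$ is isotopic to the arc $W^S$ of the stable manifold of $p$ which runs up the right edge, over the square, and down the left edge.
Our framing fixes the ends of these rays.
\end{proof}

\subsection{Barriers}

Let $Q$ be the union of $\{x^*\}$ with $P$, or with an orbit of height greater than $q$.
Let $\alpha$ be the downward ray from $x^*$.

\begin{definition}[Barrier]
Let $x\in\Lambda$ lie on no vertical line through a point of $Q$.
The \emph{barrier} $\beta(x)$ is the following ray, described from infinity inwards.
If $x$ is to the left of $x^*$, it rises through the square along the vertical line of $x$, runs to the right above the square, and descends vertically to $x^*$.
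If $x$ is to the right of $x^*$, it descends along the vertical line of $x$, runs to the left below the square, and rises vertically to $x^*$.
\end{definition}

In the next lemma, the end of $\beta(x)$ moves half a turn forward if $x$ has symbol $1$, and stays below the square otherwise.
The right-hand sides are framed accordingly.

\begin{lemma}\label{lem:rules}
Suppose $\beta(x)$ and $\beta(Fx)$ are defined.
\begin{enumerate}
\item If $x$ has symbol $0$, then $F\beta(x)\geq\beta(Fx)$ when $Fx$ is to the left of $x^*$, and $F\beta(x)\geq\alpha$ otherwise.
\item If $x$ has symbol $1$ and is to the left of $x^*$, then $F\beta(x)\geq\beta(Fx)$. The inequality is strict if the lower strip contains a point of $Q$ horizontally between $x^*$ and $Fx$.
\item If $x$ is to the right of $x^*$, and no point of $Q$ in the lower strip is to the left of $Fx$, then $F\beta(x)=\beta(Fx)$.
\end{enumerate}
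In each case the two rays can be chosen with disjoint interiors.
\end{lemma}

\begin{proof}
In the first two cases the image crosses one strip along the vertical line of $Fx$, and so arrives in the gap.
After an isotopy in the gap, which contains no point of $Q$, it runs horizontally and then rises to $x^*$.
It can therefore be pushed off the ray with which it is compared, to the right if it comes from below, and to the left if it comes from above.
This is the forward side.
In the second case, the region between the rays contains the stated part of the lower strip.

In the third case the image enters the gap from the left, rises across the upper strip, and continues as $\beta(Fx)$.
The hypothesis allows us to swing its first leg down across the lower strip.
\end{proof}

Put $\psi=T^{-m}F^n$ and $\beta=\beta(u)$.
We apply Lemma~\ref{lem:rules} along the orbit of $u$.
The hypothesis of the third case holds, since points $u(\theta)$ with $q<\theta<2q$ lie to the left of both $z_2$ and $F^2(u)$.
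Hence, for either choice of $Q$,
\begin{equation}\label{eq:barrier}
\psi\beta\geq\beta .
\end{equation}

Now take $Q=P\cup\{x^*\}$ and write $e=e_0$.
We frame $\alpha$ and $\beta$ so that $\alpha<\psi e<e<\beta<T\alpha$.
A point $x\in\cL$ is \emph{lagging} if $\psi x<x$.

\begin{lemma}\label{lem:barrier}
We have $\psi\beta>\beta$, $\psi\alpha\geq\alpha$ and $c(F;Q)=q$.
No ray from $x^*$ is fixed by $\psi$.
Every lagging point is mapped between $\alpha$ and $\beta$ by some $T^iF^j$.
\end{lemma}

\begin{proof}
The last of the $n$ steps giving \eqref{eq:barrier} is strict, since $z_n$ lies in the lower strip between $x^*$ and $u$.
As $e$ is lagging, the twist is $q$.

Framed rays $\gamma,\gamma'$ from $x^*$ lift to lines in the universal cover of $\R^2\setminus\{x^*\}$.
Let $d(\gamma,\gamma')$ be the algebraic number of lifts of points of $P$ between them.
This is additive and $\psi$-invariant, so $d(\gamma,\psi\gamma)$ does not depend on $\gamma$.
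It is positive for $\gamma=\beta$, since each step compares disjoint rays and one step is strict.
Hence $\psi\gamma\neq\gamma$.

Let $u^-=u(1-\tau)$.
Choose $x_0\in\Lambda$ horizontally between $x^*$ and $z_n$, with an itinerary which is not eventually periodic.
Let the forward itinerary of $x_k$ consist of $k$ periods of that of $u^-$, followed by that of $x_0$.
Suppose $x_{k-1}$ lies between $u^-$ and $z_n$.
Working backwards as in Lemma~\ref{lem:order}, we see that $F^ix_k$ lies between $u(\theta_i-\tau)$ and $z_i$ for $2\leq i\leq n$.
Then $Fx_k$ is to the right of $x^*$, and $x_k$ lies between $u^-$ and $x^*$.
These statements therefore hold for all $k\geq1$.
Whenever $F^ix_k$ is to the right of $x^*$ and $i<n$, its image is to the left of $z_2$, so Lemma~\ref{lem:rules} applies at every step.
Framing the barriers just behind $\alpha$, we obtain
\[ \psi\beta(x_1)\geq\alpha,\qquad \psi\beta(x_k)\geq\beta(x_{k-1})\quad(k\geq2). \]
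Since $\alpha\geq\beta(x_1)$, we have $\psi\alpha\geq\alpha$.
For large $k$ we have $\beta(x_k)=\beta(u^-)$, so $\psi^k\beta(u^-)\geq\alpha$.
It follows that the interval $[\beta(u^-),\alpha]$ contains no lagging point.

Finally, choose $S=T^{-i}F^j$ with $0<j<n$ and $jq-i=-1/n$.
Then $S\beta\geq\beta(u^-)$ by Lemma~\ref{lem:rules}.
Since $S$ has negative translation number, some power of $S$ takes a given lagging point into $[S\beta,\beta]$.
The image is still lagging, so lies between $\alpha$ and $\beta$.
\end{proof}

\section{Pseudo-Anosov Representatives}
\label{sec:pa}

In this section we use the barriers to determine the canonical form of $P$ near infinity.
This proves the first two parts of Theorem~\ref{thm:main}.

\subsection{Twist and height}

We first show that the fixed point can be forgotten.

\begin{lemma}\label{lem:twist}
Let $R$ be a horseshoe orbit of period greater than one, and let $Q=R\cup\{x^*\}$.
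Then
\[ q(R)\leq c(F;R)=c(F;Q)\leq1/2, \]
and $x^*$ lies in the outer component relative to $Q$.
If this component is pseudo-Anosov, then $x^*$ is its only fixed point and has at least two prongs.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:barrier} applies to $Q$ for every positive rational less than $q(R)$; we may take $w=*$ in Section~\ref{sec:horseshoe}.
So $c(F;Q)\geq q(R)$.
The ray $F^2\alpha$ descends from $x^*$ to the gap and leaves to the left, so $F^2\alpha\leq T\alpha$ and $c(F;Q)\leq1/2$.
In particular, $c(F;Q)$ is not an integer.

A boundary curve of the outer component enclosing $x^*$ would be invariant, and so would enclose all of $Q$, which is impossible.
The holes of the outer component other than $x^*$ and $\infty$ are cyclically permuted.
There are at least two of them, since otherwise the component is a pair of pants on which $F$ is isotopic to the identity, and the twist is an integer.
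If $F$ acts as a rotation, forgetting $x^*$ therefore leaves the twist unchanged.

In the pseudo-Anosov case, collapse the holes to points.
By Theorem~\ref{thm:nt}, the only fixed points on the resulting sphere are $x^*$ and $\infty$.
The prongs at $\infty$ are rotated, so $\infty$ has index $1$, and by the Lefschetz formula so does $x^*$.
A fixed one-prong has index $0$.
Hence the map remains pseudo-Anosov when $x^*$ is forgotten, and again the twist is unchanged.
\end{proof}

\subsection{Irreducibility}

We return to $Q=P\cup\{x^*\}$.
Let $K$ be the component of the set of lagging points which contains $e$.
Its endpoints $\upsilon<\sigma$ are fixed by $\psi$, and $\alpha\leq\upsilon<e<\sigma<\beta$ by Lemma~\ref{lem:barrier}.

Let $\nu$ be the deck transformation which generates the stabiliser of the cusp $e\in\cL$ and takes $o$ to the forward side of $e$.
We use the upper half-plane model with $e$ at infinity, $o=0$ and $\nu(x)=x-1$, and say that these coordinates are \emph{adapted} to $e$.
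The line $\cL$ runs through the positive reals to $e$, and returns through the negative reals.

\begin{lemma}\label{lem:cross}
In coordinates adapted to $e$, we have $\beta=\alpha-1$ and
\[ -1<\sigma<\beta\leq\upsilon-1<0 . \]
In particular $\upsilon-\sigma>1$, and the geodesic from $o$ to $\sigma$ crosses the geodesic from $\nu o$ to $\nu\upsilon$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scope}, the vertical line through $u$ separates $z_0$ from the rest of $Q$.
It bounds a neighbourhood of the ray $e$, so lifts to an arc from $o$ to $\nu o$.
The ray $\beta$ is homotopic to this line followed by $\alpha$, which gives $\beta=\nu\alpha$.
The rays $\psi^{\pm1}e$ can be made disjoint from $e$, whose lifts include the vertical lines over $\pm1$.
Hence $0<\psi e<1$ and $-1<\psi^{-1}e<0$.
Both points lie in $K$, so $\alpha\leq\upsilon<1$ and $-1<\sigma<\beta$.
\end{proof}

\begin{theorem}[Irreducibility]\label{thm:pa}
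The orbit $P$ has pseudo-Anosov braid type.
\end{theorem}

\begin{proof}
If $F$ acted on the outer component relative to $Q$ as a rotation, then $\psi$ would fix a ray from $x^*$, contrary to Lemma~\ref{lem:barrier}.
So this component is pseudo-Anosov, and $\upsilon$ and $\sigma$ are the ends of adjacent unstable and stable prongs at $o$.
The geodesics from $o$ to these points lie in one lift of the outer component.
By Lemma~\ref{lem:cross} this lift meets its image under $\nu$, and so is invariant under $\nu$.
Therefore $z_0$, and hence all of $Q$, lies in the outer component, and there are no reducing curves.
By Lemma~\ref{lem:twist} we may forget $x^*$.
\end{proof}

We write $\varphi$ for the pseudo-Anosov representative, and also use $\upsilon$ and $\sigma$ to denote the two prongs.

\subsection{Uniqueness of wheels}

\begin{theorem}[Classification]\label{thm:classification}
Let $0<q'<q_{w'}$.
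Then $P^w_q$ and $P^{w'}_{q'}$ have the same braid type if and only if $q=q'$ and $w\sim w'$.
\end{theorem}

\begin{proof}
Suppose $w\sim w'$, and that the hubs of Theorem~\ref{thm:wheel} have lengths $L$ and $L+d$, with $d\geq0$.
Lengthening the first hub $d$ times makes the two isomorphic, by Lemma~\ref{lem:ends}.
By Lemma~\ref{lem:hub}, the orbits $P^w_{1/k}$ and $P^{w'}_{1/(k-d)}$ then have the same braid type for large $k$.
Since height is an invariant, $d=0$.
So the original hubs are isomorphic, and if $q=q'$ the periodic orbits have the same braid type.

Conversely, suppose the periodic orbits have the same braid type.
Then $q=q'$, and their pseudo-Anosov representatives are conjugate.
The conjugacy respects $x^*$, the only fixed point, and respects the framings, since both twists equal $q$.
We may therefore regard the first spoke $e'$ of $P^{w'}_q$ as a lagging point of $\cL$.
We show that $e'=T^iF^je$ for some $i$ and $j$.
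The two wheels then have isomorphic hubs, so $w\sim w'$ by Theorem~\ref{thm:wheel} and Lemma~\ref{lem:hub}.

By Lemma~\ref{lem:barrier} we may assume that $e'$ lies between $\alpha$ and $\beta$.
If $e'\notin K$, then the lagging interval containing $e'$ lies either between $\sigma$ and $\beta$, or between $\alpha$ and $\upsilon$.
In the first case an unstable prong at $o$ ends in $(\sigma,\beta)\subset(-1,\upsilon-1)$, and so crosses the unstable prong $\nu\upsilon$.
In the second, a stable prong at $o$ ends in $(\alpha,\upsilon)\subset(\sigma+1,1)$, and so crosses the stable prong $\nu^{-1}\sigma$.
Both are impossible, so $e'\in K$.

If $e'$ is not on the $\psi$-orbit of $e$, we may assume $\psi e<e'<e$.
Take coordinates adapted to $e'$.
Lemma~\ref{lem:cross} for the decoration $w'$ gives $\upsilon-\sigma>1$, and hence $\psi e-e>1$.
Since the rays $e_0$ and $e_n$ are simple, their lifts do not cross their own translates, so $e>-1$ and $\psi e<1$.
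Thus $-1<e<\psi e-1<0$.
The lift of $e_0$ joining $0$ to $e$ then crosses the lift of $e_n$ joining $-1$ to $\psi e-1$.
This contradicts the disjointness of the spokes.
\end{proof}

\subsection{Geometry of the spokes}

By the Euler--Poincar\'e formula, $\varphi$ has at least four one-prongs, so the points of $P$ are one-prongs.
Let $X$ be the completion of the universal cover of $\R^2\setminus P$ in the singular flat metric of $\varphi$, with the unstable direction horizontal.
We count the lifts of $\infty$ and of points of $P$ among the singularities of $X$.
Let $\pi^S$ and $\pi^U$ be the projections of $X$ onto its real trees of stable and unstable leaves, where all the stable, or unstable, prongs at a singularity form one leaf.

\begin{lemma}\label{lem:rectangle}
The spoke $e$ is isotopic to a straight segment.
Its lift is the diagonal of a Euclidean rectangle in $X$ which has two sides on $\upsilon$ and $\sigma$, and which contains no singularities other than the ends of this diagonal.
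\end{lemma}

\begin{proof}
Let $\zeta$ be the lift of $z_0$ fixed by $\nu$.
By Lemma~\ref{lem:cross}, the prongs $\sigma$ and $\nu\upsilon$ meet at a point $x$.
The unstable segment from $x$ to $\nu o$ projects onto the arc from $\pi^S(o)$ to $\nu\pi^S(o)$.
An isometry of a tree with a fixed point must fix the midpoint of such an arc.
The only stable leaf fixed by $\nu$ is that of $\zeta$, since $\nu$ moves every sector at $\zeta$.
Hence a stable prong of $\zeta$ meets $\nu\upsilon$, and so another meets $\upsilon$.
The same argument, applied to the stable segment from $o$ to $x$, shows that an unstable prong of $\zeta$ meets $\sigma$.

These four prongs bound a quadrilateral with opposite corners $o$ and $\zeta$.
By the Gauss--Bonnet formula, its angles are right angles and it has no interior singularities.
There are none on its sides, since no leaf joins two singularities.
\end{proof}

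From now on we take $e_k=\varphi^k(e)$ to be straight.
The segments $e_0,\ldots,e_n$ are still simple and disjoint, since straight segments intersect minimally in their isotopy classes.

\section{Opening a Wheel}
\label{sec:opening}

In this section we modify $\varphi$ near its spokes so that $P$ becomes a homoclinic orbit.
We then compare the periodic orbits of the two maps, and complete the proof of Theorem~\ref{thm:main}.

\subsection{The opened map}

Blow up $\infty$ to its circle of directions $\R/\Z$, so that $\varphi$ acts on a closed disc $D$.
Let $B:\R\to\R$ be the lift of the boundary map with rotation number $q$; note that $B>\id$.
Let $K'$ be the open interval of directions between $\upsilon$ and $\sigma$.
The map $B^n-m$ fixes the ends of $K'$ and moves its interior backwards.

The construction depends on two small numbers, $\epsilon$ and then $\delta<1/2$.
Take a two-fold branched chart along $e$, with coordinates $\pm(x,y)$, in which the unstable leaves are horizontal, the stable leaves are vertical, and $e$ runs from $\infty=(-1,-1)$ to $z_0=(0,0)$.
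The forward side of $e$ is then the side $y>x$.
The circular arc from $(-1,-1)$ through $(-\epsilon,\epsilon)$ to $(1,1)$ projects to an arc $\Gamma$ which runs in along the forward side of $e$, round $z_0$, and out along the backward side.
It cuts off a thin disc, which meets $\partial D$ in an interval $I_0\subset K'$.
Let $U_0$ be a slightly larger disc with $U_0\cap\partial D=I_0$.
For small $\epsilon$, the discs $U_k=\varphi^k(U_0)$ with $0\leq k\leq n$ are disjoint, and each contains just one point of $P$.
Put $I_k=B^k(I_0)$.

Choose coordinates $(\theta,r)\in I_0\times[-2,0]$ on $U_0$, called \emph{angle} and \emph{radius}, which extend the coordinate $\theta$ on $I_0=\{r=0\}$, and in which
\[ e=\{\theta_*\}\times[-1/2,0],\qquad \Gamma=\{r=-b(\theta)\}. \]
Here $b$ is the tent function with $b(\theta_*)=1$ which vanishes at the ends of $I_0$.
Define coordinates on $U_k$ by $\varphi^k(\theta,r)=(B^k\theta,r)$.
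Attach the annulus $A=\R/\Z\times[0,\infty)$ to $D$ to obtain a plane, and let
\[ Z=A\cup U_0\cup\cdots\cup U_n . \]
Let $B_r=B$ for $r\leq0$ and $B_r=\id$ for $r\geq\delta$, interpolating linearly in between.
Extend $\varphi$ to a homeomorphism $\Phi$ of the plane by $\Phi(\theta,r)=(B_r\theta,r)$ on $A$.

Finally, we define a homeomorphism $\kappa$ which is supported in $Z$ and preserves angles.
For $\theta\in I_0$, it adds $b(\theta)$ to radii $r\geq-1$, and is affine on $[-2,-1]$, fixing $-2$.
At the angle $B^n\theta\in I_n$, it acts on the radius by the inverse of this map.
At all other angles it is the identity.

\begin{definition}[Opened map]
The \emph{opened map} of $P$ is $f_0=\kappa\circ\Phi$, framed by the lifts $B_r$.
\end{definition}

\begin{lemma}\label{lem:open}
The map $f_0$ has a homoclinic orbit $H$ with the braid type of $P^w_0$.
All its homoclinic orbits are tame.
\end{lemma}

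\begin{proof}
For $r\geq\delta$ the map $f_0$ preserves radial lines, which gives tameness.
The orbit of $z_n$ follows $P$ as far as $z_{N-1}$, is mapped to $\kappa(z_0)=(\theta_*,1/2)$, and then tends to infinity radially.
Its backward orbit tends to infinity along the radial line through $z_n$.
Undoing $\kappa$ by a radial isotopy identifies its hub with that of the wheel.
The result follows from Theorem~\ref{thm:wheel} and Lemma~\ref{lem:hub}.
\end{proof}

\subsection{New periodic orbits}

We control a periodic orbit which meets $Z$ by following its outermost points.

\begin{lemma}\label{lem:outer}
Let $R$ be an orbit of $f_0$ of period greater than one which meets $Z$, and let $r_*$ be the greatest radius of a point of $R\cap Z$.
Then $0\leq c(f_0;R)\leq q$.
If $c(f_0;R)=q$, then either $R$ has finite order braid type, or $B_{r_*}^n(I_0)$ meets $I_n$ in $\R$.
\end{lemma}

\begin{proof}
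A point of $\Phi(R)\cap Z$ either has the same radius as its preimage, or lies in $U_0$, where $\kappa$ does not decrease radii.
So these points also have radius at most $r_*$.
If $x\in R$ has radius $r_*$, then so does its predecessor unless the angle of $x$ is in $I_0$.
Going forwards from such a point with angle outside $I_n$, the radius stays equal to $r_*$ until the angle enters $I_n$.
Hence there are two possibilities.

The first is that $R$ lies on a circle $r=r_*\geq0$, and is an orbit of $B_{r_*}$.
Its radial rays are then permuted up to isotopy, so it has finite order braid type.
Its twist is the rotation number of $B_{r_*}$, which lies in $[0,q]$.

The second is that there is a piece $x_0,\ldots,x_t$ of $R$, with $t\geq1$, such that $x_0$ has angle $\theta\in I_0$, the points $x_0,\ldots,x_{t-1}$ have radius $r_*$ and angles outside $I_n$, and
\[ B_{r_*}^t(\theta)\in(I_n-m)+i \]
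for some integer $i$.
Let $\rho_k$ be the outward radial ray from $x_k$.
For $k<t$, the ray $\Phi(\rho_k)$ can be straightened without meeting $\Phi(R)$, and $\kappa$ preserves radial lines.
So $f_0(\rho_k)$ is isotopic to $\rho_{k+1}$ relative to $R$.
The interval $I_n-m$ lies behind $I_0$ in $K'$, and therefore
\[ T^{i-1}\rho_0\leq f_0^t\rho_0\leq T^i\rho_0,\qquad\text{so}\qquad (i-1)/t\leq c(f_0;R)\leq i/t . \]
Since $B_{r_*}\geq\id$, we have $i\geq1$.
The intervals $B^t(K')$ and $K'+i$ are equal or disjoint, and since $B\geq B_{r_*}$, the first does not lie behind the second.
Comparing their endpoints gives $tq\geq i$.

If the twist is $q$, then $(t,i)=(kn,km)$ for some $k\geq1$.
For $k\geq2$ the interval $B^{kn}(I_0)-km$ lies entirely behind $I_n-m$, which contradicts $B\geq B_{r_*}$.
So $k=1$.
\end{proof}

\begin{theorem}[Orbits of greater height]\label{thm:greater}
Let $R$ be a horseshoe periodic orbit with $q(R)>q$.
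If $f_0$ has an orbit with the braid type of $R$, then $P$ forces $R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:twist}, the twist of this orbit lies in $(q,1/2]$ modulo $1$.
By Lemma~\ref{lem:outer} the orbit avoids $Z$.
It is therefore an orbit of $\varphi$ with the same braid type, and Theorem~\ref{thm:nt} applies.
\end{proof}

\subsection{Orbits with the original braid type}

It remains to show that $H$ forces $P$.
We first describe an orbit $R$ of $f_0$ which has the braid type of $P$ and meets $Z$.
Call a step of $R$ \emph{outer} if it starts in $A\cup U_0\cup\cdots\cup U_{n-1}$, and \emph{inner} otherwise.

By Lemma~\ref{lem:outer}, $B_{r_*}^n(I_0)$ meets $I_n$.
For $0\leq r\leq\delta$ we have $B_r^n\leq B^n-(r/\delta)\min(B-\id)$, and the length of $I_n$ tends to zero with $\epsilon$.
So if $\epsilon$ is small, independently of $\delta$, then $r_*<\delta$ and the maps $B_r$ with $r\leq r_*$ are uniformly close to $B$.
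The angles $B^k\theta_*$ are distinct modulo $1$.
Hence a run of at most $N$ outer steps which begins and ends at angles in $I_0\cup I_n$ must go from $I_0$ to $I_n$ in exactly $n$ steps.
If all steps were outer, $R$ would avoid these angles and lie on a circle, which is impossible since it is pseudo-Anosov.
So $R$ consists of \emph{passages} of $n$ outer steps, alternating with runs of inner steps from $U_n$ to $U_0$.

Put $s=r+b(\theta)$ on $U_0$, so that $\Gamma=\{s=0\}$.
A passage which starts at $\kappa(x)$, for $x\in U_0$, ends at $\varphi^n(Jx)$, where
\[ J(\theta,s)=(B^{-n}B_s^n\theta,\;s). \]
We may thus regard $R$ as a closed pseudo-orbit of $\varphi$ which \emph{jumps} from $x$ to $Jx$ on each visit to $U_0$.
A jump is trivial if $s\leq0$.
Otherwise it follows a level curve of $s$ in the backward direction.
Since $s<\delta$, this curve passes round $z_0$ without meeting $e$.

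Let $M(H)$ be the mapping torus of $f_0$ on the complement of $H$, and $M(P)$ the mapping torus of $\varphi$ on $D\setminus P$.

\begin{lemma}\label{lem:projection}
There is a continuous map $\Pi:M(H)\to M(P)$ which takes the suspension of any orbit with the braid type of $P$ to a loop homotopic to the suspension of its pseudo-orbit, with the jumps made along level curves of $s$.
\end{lemma}

\begin{proof}
Identify the mapping tori of $f_0$ and $\Phi$ by performing $\kappa$ radially during a short time.
The suspension of $H$ comes in from infinity, follows $e_n$ to $z_n$, follows the suspension of $P$ to $z_0$, and leaves along $e_0$.
Outside $D$ its two ends are monotone in $r$, so $M(H)$ deformation retracts onto its part over $D$.
We can take the retraction to be radial on the passages.

Let $\Delta$ be the disc swept out by $e_0$ in $n$ units of time.
Two sides of $\Delta$ lie on the suspension of $H$, one lies on the boundary, and the fourth is the remaining arc of the suspension of $P$.
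Pushing a thin neighbourhood of $\Delta$ off $\Delta$ across this fourth side gives $\Pi$.
Since $B_r\leq B$, a retracted passage crosses $\Delta$ at most once, from the forward side to the backward side.
Such a crossing is replaced by a path round the fourth side, which agrees with the jump.
Orbits which avoid $Z$ are unaffected.
\end{proof}

The fundamental group of $M(P)$ is the group $G$ of all lifts to $X$ of powers of $\varphi$.
An element covering $\varphi^N$ has at most one fixed point in $X$.
We call its conjugacy class \emph{peripheral} if it fixes a lift of a point of $P$.
By the \emph{class} of a loop in $M(H)$ we mean the conjugacy class of its image under $\Pi$.

\begin{lemma}\label{lem:rigid}
Let $\epsilon$ be small, and let $R$ be an orbit of $f_0$ which has the braid type of $P$ and has peripheral class.
Then $R$ has exactly one passage, and the corresponding points $x$ and $Jx$ are close to $z_0$.
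\end{lemma}

\begin{proof}
The class of a periodic orbit of $\varphi$ in the interior of $D\setminus P$ is not peripheral, so $R$ has at least one passage.
By compactness, each inner run starts close to a point of $e_n\cap\varphi^{-j}(e_0)$, where $1\leq j\leq L$ is its length.
Such a point is either the common endpoint $z_n$, with $j=L$, or a transverse crossing in the interior of both segments.
In the first case the run and one passage take time $N$, and we are done.
So suppose that only transverse crossings occur.

Lift the pseudo-orbit to $X$.
Its visits to $U_0$, at increasing times $t_i$, give lifts $E_i^-$ and $E_i^+$ of $\varphi^{-t_i}(e)$, near which the $i$th jump begins and ends.
They end at the same lift $\zeta_i$ of a point of $P$, and $E_i^+$ crosses $E_{i+1}^-$.
Number the quadrants at $\zeta_i$ consecutively so that $E_i^-$ lies in quadrant $0$, with quadrant $1$ on its forward side.
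By Lemma~\ref{lem:rectangle}, quadrants $0$ and $1$ are separated by an unstable prong.
Either $E_i^+=E_i^-$, or the jump passes round $z_0$ and $E_i^+$ lies in quadrant $2$.

The segment $E_{i+1}^-$ is steeper than $E_i^+$, their slopes have the same sign, and neither has an endpoint in the rectangle of the other.
Hence
\[
\pi^S(E_{i+1}^-)\subset\operatorname{int}\pi^S(E_i^+),\qquad
\pi^U(E_i^+)\subset\operatorname{int}\pi^U(E_{i+1}^-),
\]
where $\operatorname{int}$ denotes an arc without its endpoints.
Let $C_i^S$ be the set of points of the stable tree whose nearest point on $\pi^S(E_i^+)$ is not an endpoint.
Define $C_i^U$ in the same way using $\pi^U(E_i^-)$.
We claim that
\begin{equation}\label{eq:nest}
\overline{C_{i+1}^S}\subset C_i^S,\qquad \overline{C_i^U}\subset C_{i+1}^U .
\end{equation}
The first inclusion is immediate if $E_{i+1}^+=E_{i+1}^-$.
Otherwise, note that $E_i^+$ crosses the stable prong of $\zeta_{i+1}$ between quadrants $-1$ and $0$.
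The set $C_{i+1}^S$ lies in the branch at $\pi^S(\zeta_{i+1})$ given by quadrants $2$ and $3$, which misses $\pi^S(E_i^+)$.
The nearest point of this arc to any point of the branch is therefore the interior point $\pi^S(\zeta_{i+1})$.
The second inclusion is similar.
If $E_i^+\neq E_i^-$, then $E_{i+1}^-$ crosses the unstable prong of $\zeta_i$ between quadrants $2$ and $3$, whereas $C_i^U$ lies in the branch given by quadrants $-1$ and $0$.

The class of $R$ contains an element $g$ which covers $\varphi^N$ and shifts the sequence $(\zeta_i)$ back by one period.
By hypothesis $g$ fixes a singularity $\zeta$.
Since $g^{-1}$ contracts the stable tree and $g$ contracts the unstable tree, we have $\pi^S(\zeta_i)\to\pi^S(\zeta)$ as $i\to\infty$, and $\pi^U(\zeta_i)\to\pi^U(\zeta)$ as $i\to-\infty$.
By \eqref{eq:nest}, $\pi^S(\zeta)\in C_0^S$ and $\pi^U(\zeta)\in C_0^U$.
If $E_0^+=E_0^-$, this puts $\zeta$ in the interior of the rectangle of this segment, contrary to Lemma~\ref{lem:rectangle}.
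Otherwise $\zeta$ lies both in the sector at $\zeta_0$ formed by quadrants $2$ and $3$, and in that formed by quadrants $-1$ and $0$.
These sectors are disjoint, so again we have a contradiction.
\end{proof}

\begin{lemma}\label{lem:index}
For small $\epsilon$ and $\delta$ there is a peripheral class $[g]$ such that the points of orbits of $f_0$ with class $[g]$ and with the braid type of $P$ have non-zero total fixed point index under $f_0^N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rigid}, we need only consider fixed points of $\Psi\circ J$ near $z_0$ with $s<\delta$, where $\Psi$ is the restriction of $\varphi^N$ to a neighbourhood of $z_0$.
In the branched chart, $\Psi(x,y)=\pm(\mu x,y/\mu)$ with $\mu>1$.
There are no such fixed points with $s\leq0$, since $J$ is the identity there.
So as $\delta\to0$ they tend to $\Gamma\cap\Psi(\Gamma)$.

After magnification by $1/\epsilon$, the arc $\Gamma$ converges in $C^1$ to the line $y=x+2$ as $\epsilon\to0$.
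Hence for small $\epsilon$ there are exactly two points $p_\pm$ of $\Gamma\cap\Psi(\Gamma)$ near $z_0$, one for each sign, and both are transverse intersections.
Solving the linear equations, the $x$-coordinates of $p_\pm$ and $\Psi^{-1}(p_\pm)$ on $\Gamma$ are respectively
\[
-\frac{2\mu}{\mu\pm1}\,\epsilon+o(\epsilon)\qquad\text{and}\qquad \mp\frac{2}{\mu\pm1}\,\epsilon+o(\epsilon).
\]
In both cases the second is larger, so $\Psi^{-1}(p_\pm)$ has a smaller angle than $p_\pm$.

Fixed points near $p_\pm$ have the class of an element $g_\pm\in G$ which fixes a given lift of $z_0$, and acts in the chart with the sign $\pm$.
An element conjugating $g_+$ to $g_-$ would fix the same lift.
The stabiliser of this lift is abelian, so the two classes are distinct.
We take $g=g_+$.

Write $\Psi^{-1}(\theta,s)=(\theta',s')$ near $p_+$.
The fixed points near $p_+$ are the zeros of
\[ V(\theta,s)=(B^{-n}B_s^n\theta-\theta',\;s-s') \]
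on a box $|\theta-\theta(p_+)|\leq\eta$, $0\leq s\leq\delta$, where $\eta$ is small and $\delta$ is much smaller.
By transversality, the second component of $V$ has opposite signs on the two sides $\theta=\theta(p_+)\pm\eta$.
The first component is $\theta-\theta'>0$ on the side $s=0$, and is $B^{-n}\theta-\theta'<0$ on the side $s=\delta$.
So $V$ has degree $\pm1$.

At a zero of $V$, the numbers $B^{-k}B_s^k\theta$ decrease with $k$ and so remain in $I_0$ for $0\leq k\leq n$.
Each zero therefore gives a true orbit of $f_0$, and nearby $f_0^N$ is conjugate to $\Psi\circ J$.
The radial rays from the $n+1$ points of its passage form a $q$-wheel, as in the proof of Lemma~\ref{lem:outer}.
Undoing $\kappa$ and sliding the inner run onto $z_n,\ldots,z_N$ identifies its hub with that of $P$.
By Lemma~\ref{lem:hub} the orbit has the braid type of $P$.
Counting all points of these orbits, the total index is $\pm N$.
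\end{proof}

\begin{theorem}[Persistence]\label{thm:persist}
The homoclinic orbit $P^w_0$ forces $P^w_q$.
\end{theorem}

\begin{proof}
Let $f_1$ have a tame homoclinic orbit with the braid type of $P^w_0$.
We lengthen its hub or that of $H$ until their lengths agree.
By Lemmas~\ref{lem:ends} and~\ref{lem:hub}, we may then assume that there is an isotopy $f_t$ from $f_0$ to $f_1$, relative to $H$, throughout which $H$ is tame with the same rays $W^U$ and $W^S$.
The isotopy identifies the mapping tori, so every fixed point of $f_t^N$ has a class, which is locally constant.
Let $Y$ be the set of pairs $(x,t)$ such that $x$ is a fixed point of $f_t^N$ with the class $[g]$ of Lemma~\ref{lem:index}.

The element $g$ is not a proper power.
Indeed, a root of $g$ fixes the same lift of $z_0$, and $z_0$ has least period $N$.
Hence $x$ has least period $N$ for every $(x,t)\in Y$, and the braid type is locally constant on $Y$.

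The rays $W^U$ and $W^S$ cut a neighbourhood of $\infty$ into two simply-connected sectors disjoint from $H$.
Every $f_t$ preserves these sectors near $\infty$, uniformly in $t$, and has no periodic points on the rays.
The suspension of a fixed point of $f_t^N$ sufficiently near $\infty$ is therefore an $N$th power in the fundamental group.
So $Y$ is compact.

The subset of $Y$ with the braid type of $P$ is thus compact, and is open in the set of all pairs with $f_t^N(x)=x$.
By homotopy invariance, the fixed point index of its slice at time $t$ does not depend on $t$.
This index is non-zero for $t=0$, so the slice at $t=1$ is not empty.
\end{proof}

\subsection{The forcing relation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts 1 and 2 are Theorems~\ref{thm:pa} and~\ref{thm:classification}.

For part 5, suppose that $P^w_q$ forces $R$.
Then $q<q(R)$ by Theorem~\ref{thm:known}, and $P^w_0$ forces $R$ by Theorem~\ref{thm:persist}.
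Conversely, if $P^w_0$ forces $R$, then the opened map $f_0$ has an orbit with the braid type of $R$, by Lemma~\ref{lem:open}.
If also $q<q(R)$, then $P^w_q$ forces $R$ by Theorem~\ref{thm:greater}.

Part 3 follows from Theorem~\ref{thm:persist} and part 5, applied to $R=P^w_{q'}$.

For part 4, suppose that $w\succcurlyeq w'$.
By Lemma~\ref{lem:open}, $f_0$ has a homoclinic orbit with the braid type of $P^{w'}_0$, and this orbit is tame.
By Theorem~\ref{thm:persist} for the decoration $w'$, it also has an orbit with the braid type of $P^{w'}_{q'}$.
Since $q'>q$, Theorem~\ref{thm:greater} shows that $P^w_q$ forces $P^{w'}_{q'}$.
\end{proof}

\appendix

\section{Isotopies of Rays}
\label{sec:appendix}

In this appendix we prove Lemmas~\ref{lem:hub} and~\ref{lem:ends}.
We use the standard fact that two locally finite families of pairwise non-isotopic arcs between punctures, each family having disjoint interiors, are ambient isotopic if they are isotopic arc by arc.
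See \cite{FM} for finite families and \cite{Handel} for the complement of an infinite orbit.

\begin{lemma}\label{lem:alexander}
Let $E$ be a non-empty finite union of disjoint rays, and let $Y$ be a finite set disjoint from $E$.
Let $g$ be a framed homeomorphism which preserves each framed ray of $E$, and is isotopic to the identity relative to $Y$ as a framed homeomorphism.
Then the isotopy can be chosen to preserve $E$, and to fix any given closed discrete subset of $E$ which is fixed pointwise by $g$.
\end{lemma}

\begin{proof}
First isotope $g$ to be the identity on $E$.
Since it fixes the lifted ends of the rays, we can then make it the identity near $E$, and near infinity in each of the sectors between the rays, by the Alexander trick.
Now $g$ is supported in a closed disc which contains $Y$ and is disjoint from $E$.
Its class in the braid group of this disc is its framed isotopy class relative to $Y$, which is trivial.
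\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hub}]
Let the two maps be $f$ and $f'$.
After a conjugacy we may assume that the hubs are equal.
Put $Y=\{y_0,\ldots,y_{L-1}\}$ and $g=(f')^{-1}f$.

For part 1, the spokes $e_1,\ldots,e_{n-1}$ of each wheel can be retracted along themselves towards infinity, by an ambient isotopy fixing the points and rays of the hub.
Their ends have the same order, so after a further conjugacy the two wheels have the same spokes.
Isotope both maps so that they take $e_k$ onto $e_{k+1}$ for $k<n$.
Then Lemma~\ref{lem:alexander} applies to $g$, with $E=e_0\cup\cdots\cup e_{n-1}$.

For part 2, slide along $W^U$ and $W^S$ to make the two orbits coincide.
Then Lemma~\ref{lem:alexander} applies with $E=W^S\cup f^{-1}(W^U)$.

For part 3, each of the longer hubs has an auxiliary ray $a$ from $y_L$.
For the wheel this is $e_0$, and for the homoclinic orbit it is $W^S$ pushed off to its backward side.
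In both cases $a$ represents the ray $a^S$ of the shorter hub.
The new ray $a^S$ is disjoint from it, lies immediately ahead of it, and is its image up to framed isotopy.
We match the new rays as in part 1, and apply Lemma~\ref{lem:alexander} with $E=a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ends}]
After a conjugacy, $f$ and $f'$ are isotopic relative to a common orbit $H=\{h_j\}$.
Composing the conjugacy with a power of $f'$, we may assume that both hubs have the points $h_0,\ldots,h_L$.
For $j\geq L$, let $\gamma_j$ and $\gamma_j'$ be the arcs from $h_j$ to $h_{j+1}$ in the rays $W^S$ of $f$ and of $f'$.
Up to isotopy relative to $H$, the map $f$ shifts both sequences.
We show that $\gamma_j'$ is isotopic to $\gamma_j$; it suffices to do so for one $j$.

For $l<0$, let $\omega_l$ be the arc from $h_l$ to $h_{l+1}$ in the ray $W^U$ of $f$.
The arcs $\gamma_j'$ tend to infinity, so they miss $\omega_{-1}$ for $j\geq j_0$, say.
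Applying negative powers of $f$, we see that $\gamma_j'$ has no essential intersection with any $\omega_l$ when $j\geq j_0$.
Extend $W^U$ by a compact arc to a ray which contains $h_1,\ldots,h_{L-1}$ and is disjoint from $W^S$.
For large $j$ we can isotope $\gamma_j'$ off this ray, and hence into an arbitrarily thin neighbourhood of $W^S$.

On isotopy classes of arcs in this neighbourhood, $f$ acts as the unit translation of $\R^2\setminus\Z$ acts near a positive half-line.
In this model, $\gamma_j'$ has no essential intersection with any of its translates.
Its geodesic representative therefore projects to a simple arc from a puncture to itself in the thrice-punctured sphere $(\R^2\setminus\Z)/\Z$.
There is only one such arc at a given puncture, so $\gamma_j'$ is isotopic to $\gamma_j$.

The same argument applies to the rays $W^U$.
After conjugating by a homeomorphism isotopic to the identity relative to $H$, the two maps therefore have the same rays.
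They are isotopic relative to $h_0,\ldots,h_{L-1}$.
This isotopy respects the framings, since it is stationary on points of $W^S$ arbitrarily close to infinity.
Hence the hubs are equal.
\end{proof}

\end{document}
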